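\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\swapnumbers
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{notation}[subsection]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ggoth}{\mathfrak{g}}
\newcommand{\tgoth}{\mathfrak{t}}
\newcommand{\ngoth}{\mathfrak{n}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\VFA}{\operatorname{VF}_{\mathrm{alg}}}
\newcommand{\VFAO}{\operatorname{VF}_{\mathrm{alg}}^{\omega}}
\newcommand{\LieAO}{\operatorname{Lie}_{\mathrm{alg}}^{\omega}}

\begin{document}

\title[Volume density property of linear algebraic groups]
{A Short Proof of the Algebraic Volume Density Property for Linear Algebraic Groups}
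\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaliman and Kutzschebauch proved that every complex linear algebraic group has the algebraic volume density property with respect to a left or right invariant volume form. We deduce this theorem directly from highest weight theory, the Peter--Weyl decomposition and the Levi decomposition. The proof shows that Lie brackets are not needed: every divergence-free algebraic vector field on such a group is a finite sum of complete divergence-free algebraic vector fields.
\end{abstract}

\maketitle

\section{Introduction}

The Anders\'en--Lempert theory (\cite{A}, \cite{AL}; see \cite{FK} for a survey) constructs holomorphic automorphisms of a manifold from a rich supply of complete vector fields. Its starting point is \textsc{Anders\'en}'s result that a divergence-free polynomial vector field on $\C^n$ is a finite sum of shears, that is, of fields $f\xi$ with $\xi$ constant and $\xi(f)=0$. \textsc{Varolin} \cite{V1} introduced the volume density property in order to carry the consequences of this fact to other manifolds. We are concerned with its algebraic version, due to \textsc{Kaliman} and \textsc{Kutzschebauch} \cite{KK1}.

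\begin{definition}
Let $X$ be a smooth complex affine variety with an algebraic volume form $\omega$. Write $\VFAO(X)$ for the Lie algebra of algebraic vector fields of zero $\omega$-divergence, and $\LieAO(X)$ for the subalgebra generated by those of them that are complete. The equality $\LieAO(X)=\VFAO(X)$ is called the \emph{algebraic volume density property}.
\end{definition}

\textsc{Varolin} treated tori and $SL_2(\C)$ in \cite{V1}, \cite{V2}. The main result of \cite{KK1} (Theorem 2 there) is that all linear algebraic groups have this property with respect to a left or right invariant form. Its proof passes through a theorem on hypersurfaces $uv=p(\bar x)$, a theory of volume fibrations, Luna's slice theorem, principal $SL_2$-subgroups and an averaging process.

The same authors gave a much simpler proof in \cite{KK2}, which is the simplest one known to us. It rests on a general criterion that also applies to homogeneous spaces (see also \cite{KK3}). To use the criterion on a group $G$ one needs semi-compatible pairs of vector fields, whose existence comes from earlier theorems on $SL_2$-actions. One must then check a spanning condition in $\Lambda^2TG$ and control the de Rham cohomology in degree $\dim G-1$. Finite quotients are handled by an equivariant version of the criterion.

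The proof below uses none of these tools and no earlier result on density properties. For reductive groups we show that \textsc{Anders\'en}'s statement itself remains true, if constant fields are replaced by invariant fields of \emph{both} kinds.

\begin{theorem}\label{reductive}
Let $G$ be a connected reductive group with an invariant volume form $\omega$. Then every element of $\VFAO(G)$ is a finite sum of fields $f\xi$, where each $\xi$ is a left invariant or a right invariant vector field, $f\in\C[G]$, and $\xi(f)=0$.
\end{theorem}

A one-line computation takes care of the remaining groups. We obtain the theorem of \textsc{Kaliman} and \textsc{Kutzschebauch} in the following stronger form.

\begin{theorem}\label{main}
Let $G$ be a complex linear algebraic group, not necessarily connected, and let $\omega$ be a left or right invariant volume form on $G$. Then every element of $\VFAO(G)$ is a finite sum of complete fields from $\VFAO(G)$. In particular, $(G,\omega)$ has the algebraic volume density property.
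\end{theorem}

Here is the plan of the paper, together with the sources of its ingredients.

Section \ref{prelim} lists the textbook facts that we use.

In Section \ref{sec.reductive} we prove Theorem \ref{reductive}. The quotient of $\VFAO(G)$ by the span of the fields $f\xi$ is a $G\times G$-module. The left invariant $\xi$ show that $V_\lambda^*\boxtimes V_\mu$ can occur in it only if $\lambda-\mu$ is a positive root. The symmetry $g\mapsto g^{-1}$ then shows that $\lambda-\mu$ is also a negative root, so the quotient is zero.

Shears on general manifolds come from \cite{V2}. \textsc{T\'oth} and \textsc{Varolin} \cite{TV} combined them with representation theory to prove the ordinary density property of semi-simple groups. The Peter--Weyl description of vector fields is noted, for instance, in \cite[Section 6]{BF}. The weight count in Lemma \ref{weights} adapts the classical bound for multiplicities in a tensor product (cf.\ \cite{PRV}). The two subspaces compared in that lemma were studied, for a different purpose, by \textsc{Bre\v sar, Guo, Liu, L\"u} and \textsc{Zhao} \cite{BGLLZ}. On $S^3=SU(2)$ the effect of inversion is familiar: an orientation reversing isometry exchanges the positive and negative eigenspaces of curl. \textsc{DeTurck} \cite{DeT} uses this exchange to generate divergence-free fields on $S^3$ by brackets. As far as we know, the argument of Section \ref{sec.reductive} and the bracket-free statements for general $G$ are new.

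Section \ref{sec.line} deals with products $X\times\C$. That a factor $\C$ makes volume density easier to prove is known from \cite{V1} and \cite{KK2}. We use the usual bracket and observe that it is a sum of complete fields.

In Section \ref{sec.main} we deduce Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

All varieties are smooth, affine and defined over $\C$. All functions, forms and vector fields are algebraic, and $\VFA(X)$ is the $\C[X]$-module of vector fields on $X$. A field is \emph{complete} if its holomorphic flow exists for all complex times; the flow need not be algebraic. The divergence with respect to a volume form $\omega$ is defined by $L_\xi\omega=(\diver_\omega\xi)\,\omega$. It does not change when $\omega$ is multiplied by a nonzero constant, and it satisfies
\begin{equation}\label{div}
\diver_\omega(f\xi)=f\diver_\omega\xi+\xi(f).
\end{equation}

\begin{lemma}\label{shear}
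If $\xi\in\VFAO(X)$ is complete and $f\in\C[X]$ satisfies $\xi(f)=0$, then $f\xi$ is complete and divergence-free.
\end{lemma}

\begin{proof}
Let $\varphi_t$ be the flow of $\xi$. Since $f$ is constant on its orbits, the flow of $f\xi$ is $p\mapsto\varphi_{tf(p)}(p)$. The divergence vanishes by (\ref{div}).
\end{proof}

We call such a field $f\xi$ a \emph{shear} of $\xi$.

\subsection{Invariant forms}\label{forms}
A left invariant volume form on a linear algebraic group $G$ is unique up to a constant factor. The inversion $j(g)=g^{-1}$ exchanges left and right invariant forms, and likewise left and right invariant vector fields.

Right translation by $g$ multiplies a left invariant volume form $\omega$ by $\det\Ad(g)^{-1}$. If $G$ is connected and reductive, this character is trivial, because $G$ is generated by its center and its commutator subgroup. In that case $\omega$ is invariant on both sides. Consequently $j^*\omega$ is a constant multiple of $\omega$, and all left or right invariant fields, whose flows are translations, are complete and divergence-free.

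\subsection{Representations}\label{reps}
Let $G$ be connected and reductive. Fix a maximal torus $T$ and a system of positive roots, and let $\ggoth=\ngoth_-\oplus\tgoth\oplus\ngoth_+$ be the corresponding decomposition of the Lie algebra of $G$. Characters of $T$ are identified with their differentials in $\tgoth^*$. We use the following standard facts (see, e.g., \cite[Chapters 3 and 4]{GW}).

\smallskip
(R1) Rational $G$-modules are completely reducible. The irreducible ones are the modules $V_\lambda$ indexed by the dominant characters $\lambda$ of $T$. The dual of $V_\lambda$ is $V_{-w_0\lambda}$, where $w_0$ is the element of the Weyl group that takes the positive roots to the negative roots.

\smallskip
(R2) The module $V_\lambda$ contains a vector $v_\lambda$ of weight $\lambda$ with $\ngoth_+v_\lambda=0$. It is spanned by the vectors $y_1\cdots y_kv_\lambda$ with $k\ge0$ and $y_i\in\ngoth_-$, and $V_\lambda=\C v_\lambda\oplus\ngoth_-V_\lambda$. Hence the multiplicity of $V_\mu$ in a finite-dimensional $G$-module $M$ equals the multiplicity of the weight $\mu$ in $M/\ngoth_-M$.

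\smallskip
(R3) The external tensor products $V_\lambda^*\boxtimes V_\mu$ are pairwise non-isomorphic and exhaust the irreducible $G\times G$-modules. Let $G\times G$ act on $G$ by $(a,b)\cdot g=agb^{-1}$. Then the matrix coefficients $f_{\ell,v}(g)=\ell(gv)$ give the Peter--Weyl isomorphism of $G\times G$-modules
$$\bigoplus_\lambda V_\lambda^*\boxtimes V_\lambda\longrightarrow\C[G],\qquad \ell\otimes v\mapsto f_{\ell,v}.$$

\subsection{Levi decomposition}\label{levi}
Let $G$ be a connected linear algebraic group with unipotent radical $U$. By \cite{Mo} there is a connected reductive subgroup $R$ such that the multiplication map $R\times U\to G$ is an isomorphism of varieties. The exponential map identifies the variety $U$ with $\C^k$, where $k=\dim U$.

\section{The proof of Theorem \ref{reductive}}\label{sec.reductive}

\begin{notation}
In this section $G$ is connected and reductive, and we keep the notation of \ref{reps}. Let $K_\lambda$ be the kernel of the $G$-equivariant map
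$$\ggoth\otimes V_\lambda\to V_\lambda,\qquad x\otimes v\mapsto xv.$$
Let $N_\lambda\subset K_\lambda$ be the span of the tensors $x\otimes v$ with $xv=0$. Since $G$ permutes these tensors, $N_\lambda$ is a $G$-submodule.
\end{notation}

\begin{lemma}\label{weights}
If $V_\mu$ occurs in $K_\lambda/N_\lambda$, then $\lambda-\mu$ is a positive root.
\end{lemma}

\begin{proof}
For $\lambda=0$ we have $K_\lambda=N_\lambda$, so let $\lambda\ne0$. Then $\ggoth\otimes V_\lambda\to V_\lambda$ is onto, and therefore
\begin{equation}\label{Q}
Q:=(\ggoth\otimes V_\lambda)/N_\lambda\simeq (K_\lambda/N_\lambda)\oplus V_\lambda .
\end{equation}
For $x\in\ggoth$, $y\in\ngoth_-$ and $v\in V_\lambda$ we have
$$x\otimes yv=y(x\otimes v)-[y,x]\otimes v.$$
By induction on $k$, each tensor $x\otimes y_1\cdots y_kv_\lambda$ with $y_i\in\ngoth_-$ lies in $\ggoth\otimes v_\lambda+\ngoth_-(\ggoth\otimes V_\lambda)$. Thus the natural $T$-equivariant map
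$$\ggoth\otimes v_\lambda\to Q/\ngoth_-Q$$
is onto. It kills $x\otimes v_\lambda$ whenever $xv_\lambda=0$. This is the case for $x\in\ngoth_+$, and for $x$ in the hyperplane $\ker\lambda\subset\tgoth$. So the $T$-module $Q/\ngoth_-Q$ is a quotient of
$$\bigl(\ngoth_-\oplus(\tgoth/\ker\lambda)\bigr)\otimes v_\lambda .$$
The weights of the latter module are $\lambda-\alpha$ for the positive roots $\alpha$, and $\lambda$ with multiplicity one. By (R2), the weight $\lambda$ is taken up by the summand $V_\lambda$ in (\ref{Q}), and every highest weight of $K_\lambda/N_\lambda$ has the form $\lambda-\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{reductive}}
For $x\in\ggoth$ let $\xi_x$ be the left invariant field with value $x$ at the identity. The element $(a,b)\in G\times G$ transforms $\xi_x$ into $\xi_{\Ad(b)x}$. Since left invariant fields trivialize the tangent bundle, (R3) gives an isomorphism of $G\times G$-modules
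$$\bigoplus_\lambda V_\lambda^*\boxtimes(\ggoth\otimes V_\lambda)\longrightarrow\VFA(G),\qquad \ell\otimes x\otimes v\mapsto f_{\ell,v}\,\xi_x ,$$
which we treat as an identification. By (\ref{div}) and \ref{forms},
\begin{equation}\label{action}
\diver_\omega(f_{\ell,v}\,\xi_x)=\xi_x(f_{\ell,v})=f_{\ell,xv}.
\end{equation}
Hence $\VFAO(G)=\bigoplus_\lambda V_\lambda^*\boxtimes K_\lambda$.

Let $S\subset\VFAO(G)$ be the span of all shears of left invariant fields and all shears of right invariant fields. Both $S$ and $\VFAO(G)$ are stable under $G\times G$ and under the inversion $j$. We have to show that $M=\VFAO(G)/S$ is zero.

If $xv=0$, then $f_{\ell,v}\,\xi_x$ is a shear of $\xi_x$ by (\ref{action}). Thus $S$ contains every $V_\lambda^*\boxtimes N_\lambda$, and $M$ is a quotient of $\bigoplus_\lambda V_\lambda^*\boxtimes(K_\lambda/N_\lambda)$. By Lemma \ref{weights} and complete reducibility,
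\begin{equation}\label{star}
\text{if $V_\lambda^*\boxtimes V_\mu$ occurs in $M$, then $\lambda-\mu$ is a positive root.}
\end{equation}

Suppose that $M\neq0$ and choose an irreducible submodule $W\simeq V_\lambda^*\boxtimes V_\mu$. Since $j(agb^{-1})=b\,j(g)\,a^{-1}$, the linear automorphism $j_*$ of $M$ satisfies $j_*\circ(a,b)=(b,a)\circ j_*$. Therefore $j_*W$ is a submodule of $M$ isomorphic to
$$V_\mu\boxtimes V_\lambda^*\simeq V_{-w_0\mu}^*\boxtimes V_{-w_0\lambda}.$$
Applying (\ref{star}) to $W$ and to $j_*W$, we find that $\lambda-\mu$ and $w_0(\lambda-\mu)$ are both positive roots. This is impossible, since $w_0$ takes positive roots to negative roots. Hence $M=0$. \qed

\medskip
The following illustration is not needed in the sequel.

\begin{example}
Let $G=SL_2(\C)$ and let $V_m\simeq V_m^*$ be its irreducible module of dimension $m+1$. For odd $m\ge3$ we have $K_m\simeq V_{m+2}\oplus V_{m-2}$. However $N_m\simeq V_{m+2}$, because only nilpotent elements of $\ggoth$ have a kernel in $V_m$ (cf.\ \cite[Section 6]{BGLLZ}). So the shears of left invariant fields miss the summand $V_m\boxtimes V_{m-2}$ of $\VFAO(G)$. They do span its mirror image $V_{m-2}\boxtimes V_m$, and hence the missing summand is spanned by shears of right invariant fields. Both kinds of fields are therefore necessary in Theorem \ref{reductive}.
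\end{example}

\section{Products with a line}\label{sec.line}

\begin{proposition}\label{line}
Let $X$ be a variety with a volume form $\omega_X$ such that complete divergence-free fields generate $\VFA(X)$ as a $\C[X]$-module. Equip $X\times\C$ with the form $\omega=\omega_X\wedge dz$, where $z$ is the coordinate on $\C$. Then every divergence-free field on $X\times\C$ is a finite sum of complete divergence-free fields.
\end{proposition}

\begin{proof}
The finite sums of complete divergence-free fields on $X\times\C$ form a vector space $E$. Let $\xi$ be a complete divergence-free field on $X$, let $f\in\C[X]$, and let $m\geq0$. We regard $\xi$ and $f$ as defined on $X\times\C$, with $\xi(z)=0$.

By Lemma \ref{shear}, $z^{m+1}\xi$ is complete and divergence-free. For $s\in\C$ the automorphism $(p,z)\mapsto(p,z+sf(p))$ preserves $\omega$. So the pull-back of $z^{m+1}\xi$ under this automorphism, namely
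$$(z+sf)^{m+1}\bigl(\xi-s\,\xi(f)\,\partial_z\bigr),$$
belongs to $E$. This is a polynomial in $s$ with all values in $E$, and hence with all coefficients in $E$. The coefficient of $s$ is
$$(m+1)z^mf\xi-z^{m+1}\xi(f)\,\partial_z=[f\partial_z,\,z^{m+1}\xi].$$

By hypothesis, $\VFA(X\times\C)$ is spanned by the fields $z^mf\xi$ and the fields $h\partial_z$ with $h\in\C[X\times\C]$. It follows that every field $\nu$ is congruent modulo $E$ to some $h\partial_z$. If $\nu$ is divergence-free, then so is $h\partial_z$, which means that $\partial_z(h)=0$. Then $h\partial_z\in E$ by Lemma \ref{shear}, and $\nu\in E$.
\end{proof}

\section{Main Theorem}\label{sec.main}

\subsection{Proof of Theorem \ref{main}}
Applying the inversion if necessary, we may assume that $\omega$ is left invariant. Each connected component of $G$ is then isomorphic to the identity component by a left translation, which preserves $\omega$. A complete field on one component, extended by zero to the others, is complete on $G$. So we may also assume that $G$ is connected.

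If $G$ is reductive, the assertion follows from Theorem \ref{reductive} and Lemma \ref{shear}.

Otherwise \ref{levi} identifies $G$ with $R\times\C^k$, where $k\geq1$. Let $\omega_R$ be an invariant volume form on $R$ and write
$$\omega=h\cdot\omega_R\wedge dz_1\wedge\dots\wedge dz_k$$
with a nowhere vanishing regular function $h$. Left translations by elements of $R$ act on the first factor only, and they preserve both $\omega$ and $\omega_R\wedge dz_1\wedge\dots\wedge dz_k$. Hence $h$ depends only on $z_1,\dots,z_k$. Being a polynomial without zeros, it is constant.

Thus $G=X\times\C$ with $X=R\times\C^{k-1}$, and $\omega=\omega_X\wedge dz_k$, where $\omega_X$ is a constant multiple of $\omega_R\wedge dz_1\wedge\dots\wedge dz_{k-1}$. The left invariant fields on $R$ and the fields $\partial_{z_1},\dots,\partial_{z_{k-1}}$ are complete and divergence-free on $X$, and they generate $\VFA(X)$ as a $\C[X]$-module. Proposition \ref{line} completes the proof. \qed

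\end{document}
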